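\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\up{\uparrow}
\def\dwn{\downarrow}
\def\Tr{\mathop{\rm Tr}}
\def\Im{\mathop{\rm Im}}
\def\T{{\cal T}}

\begin{document}
\title{Thermodynamic stability of $T$-matrix theories for an ultracold Fermi gas at arbitrary population imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether strong-coupling theories of a polarized Fermi gas respect thermodynamic stability. The extended $T$-matrix approximation was introduced to remove the negative spin susceptibility of the Nozi\`eres--Schmitt-Rink theory, and it was found numerically to do so at vanishing polarization. We prove results that hold at every polarization, coupling and nonzero temperature, for any finite momentum cutoff. The fully self-consistent $T$-matrix equations have a family of physical solutions whose pressure is jointly convex in the two chemical potentials and the inverse scattering length. On this family the entire susceptibility matrix is positive semidefinite. The extended $T$-matrix approximation has, throughout its normal phase, a solution whose polarization never opposes the field. The proofs realize both theories as limits of Hermitian many-body problems.
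\end{abstract}

\section{Introduction}

In an ultracold Fermi gas, the pairing interaction and the spin populations can be varied independently \cite{Zwierlein,Partridge}. A theory of this system must include pairing fluctuations, and this is usually done by summing particle-particle ladders \cite{Strinati}. Such a summation need not describe a stable system. In particular, the theory of Nozi\`eres and Schmitt-Rink (NSR) \cite{NSR} gives a susceptibility matrix $\partial n_\sigma/\partial\mu_{\sigma'}$ with a negative eigenvalue in the crossover region \cite{Liu,Parish}.

Kashimura, Watanabe and Ohashi \cite{KWO} proposed the extended $T$-matrix approximation (ETMA) as a remedy. They computed its zero-field spin susceptibility, found it positive across the BCS-BEC crossover, and explained the sign by an RPA-type estimate. The fully self-consistent $T$-matrix theory \cite{Haussmann} dresses the ladder as well. Its zero-field susceptibility \cite{Enss} agrees with lattice calculations \cite{Rammel}, and it is now widely used at finite polarization \cite{Frank,Pini,Zhang}. Since it derives from a Luttinger--Ward functional \cite{LW}, its susceptibility matrix is symmetric. This does not fix the sign of the matrix, which is symmetric in the NSR theory too. We know of no proof of stability at finite polarization for either scheme.

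In this paper, we prove that the self-consistent theory has a family of solutions with a convex pressure, covering all polarizations. We also extend the sign result of Ref.~\cite{KWO} to finite fields. The idea of representing a self-consistent approximation by a Hamiltonian with random couplings is due to Kraichnan \cite{Kraichnan}, and our Hamiltonian is of the Yukawa--SYK type \cite{YSYK}. The corresponding limit of the Majorana SYK model has recently been justified rigorously \cite{SYK}. We use Griffiths' relation between differentiability and small fluctuations \cite{Griffiths}, together with a cavity computation in the manner of Ref.~\cite{ASS}. The argument needs no uniqueness of solutions, and it controls the ladder up to the Thouless instability.

\section{Formulation}

We consider a uniform two-component gas with dispersion $\xi_{\bm p\sigma}=p^2/2m-\mu_\sigma$, where $\mu_{\up,\dwn}=\mu\pm h$, and contact attraction $-U<0$. The temperature is $T=1/\beta>0$. Atomic momenta are restricted to $p\le\Lambda$. We write $\int_{\bm p}=\int d^3p/(2\pi)^3$ and $\rho=\int_{p\le\Lambda}1$. The scattering length is defined by
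\begin{equation}
\frac{m}{4\pi a_s}=-\frac1U+\int_{p\le\Lambda}\frac{m}{p^2}.
\end{equation}

For $0<\tau<\beta$, it is convenient to reverse the signs of the Green's function, the self-energy and the scattering matrix: $g=-G$, $s=-\Sigma$ and $W=-\Gamma$. A hat denotes $\int_0^\beta d\tau\,e^{i\omega\tau}(\cdots)$ at a fermion frequency $\omega_n$ or a boson frequency $\nu_n$. The self-consistent $T$-matrix equations are
\begin{align}
\hat g_{\bm p\sigma}(\omega_n)&=\frac{1}{\xi_{\bm p\sigma}-i\omega_n-\hat s_{\bm p\sigma}(\omega_n)},\label{dyson}\\
s_{\bm p\sigma}(\tau)&=\int_{\bm q}W_{\bm q}(\tau)\,g_{\bm q-\bm p,-\sigma}(\beta-\tau),\label{self}\\
\Pi_{\bm q}(\tau)&=\int_{\bm p}g_{\bm p\up}(\tau)\,g_{\bm q-\bm p,\dwn}(\tau),\label{bubble}\\
\hat W_{\bm q}(\nu_n)&=\frac{U}{1-U\hat\Pi_{\bm q}(\nu_n)}.\label{ladder}
\end{align}
Here $W$ contains the instantaneous term $U\delta(\tau-0^+)$. The ETMA is obtained by using free propagators in Eq.~(\ref{bubble}).

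We call a solution \emph{physical} if it is isotropic, if
\begin{equation}
g_{\bm p\sigma}(\tau)=\int dA_{\bm p\sigma}(\omega)\,\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}}
\label{lehmann}
\end{equation}
with a probability measure $A_{\bm p\sigma}$, and if $\theta_{\bm q}\equiv U\hat\Pi_{\bm q}(0)\le1$. When $\theta_{\bm q}<1$ for all $\bm q$, this is an ordinary normal-state solution. Where the Thouless condition $\theta_{\bm q}=1$ holds, we allow a pair condensate, as in the ideal Bose gas. That is, $W_{\bm q}\,d^3q/(2\pi)^3$ may contain an additional $\tau$-independent positive measure supported on that set.

The densities and Tan's contact \cite{Tan} are
\begin{equation}
n_\sigma=\int_{\bm p}g_{\bm p\sigma}(\beta),\qquad {\cal C}=m^2\int_{\bm q}W_{\bm q}(\beta).
\end{equation}
The Luttinger--Ward pressure of a solution is
\begin{equation}
P=T\sum_\sigma\int_{\bm p}\ln Z_{\bm p\sigma}+T\int_{\bm q}\ln Z_{\bm q}
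-2\int_{\bm q}\int_0^\beta d\tau\,W_{\bm q}(\tau)\Pi_{\bm q}(\beta-\tau),
\label{pressure}
\end{equation}
where
\begin{align}
\ln Z_{\bm p\sigma}&=\ln(1+e^{-\beta\xi_{\bm p\sigma}})
+\sum_n e^{i\omega_n0^+}\ln\Bigl[1-\frac{\hat s_{\bm p\sigma}(\omega_n)}{\xi_{\bm p\sigma}-i\omega_n}\Bigr],\label{ZF}\\
\ln Z_{\bm q}&=-\sum_n e^{i\nu_n0^+}\ln[1-U\hat\Pi_{\bm q}(\nu_n)].\label{ZB}
\end{align}
The terms linear in $\hat s$ and $\hat\Pi$ are evaluated in imaginary time, and the remaining sums converge absolutely. We abbreviate
\begin{equation}
x=(\mu_\up,\mu_\dwn,a_s^{-1}),\qquad y=\bigl(n_\up,n_\dwn,{\cal C}/(4\pi m)\bigr).
\end{equation}

\section{Susceptibilities and stability at finite polarization}

Our results are the following.

\begin{theorem}
Fix $T>0$ and $\Lambda<\infty$. For all $\mu_\up,\mu_\dwn$ and $U>0$, one can choose a physical solution of Eqs.~(\ref{dyson})--(\ref{ladder}) in such a way that
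\begin{equation}
P(x')\ge P(x)+y(x)\cdot(x'-x)\qquad\text{for all }x,x'.
\label{main}
\end{equation}
In particular, $P$ is convex. It is also symmetric under $\mu_\up\leftrightarrow\mu_\dwn$.
\end{theorem}

\begin{theorem}
Suppose that the free propagators at $(\mu_\up,\mu_\dwn)$ give $\theta_{\bm q}<1$ for all $\bm q$. Then the ETMA has a physical solution with $h\,(n_\up-n_\dwn)\ge0$, whatever the size of $h$.
\end{theorem}

Adding Eq.~(\ref{main}) to its counterpart with $x$ and $x'$ exchanged, we obtain
\begin{equation}
\delta n_\up\,\delta\mu_\up+\delta n_\dwn\,\delta\mu_\dwn+\frac{\delta{\cal C}\;\delta(a_s^{-1})}{4\pi m}\ge0
\label{monotone}
\end{equation}
for arbitrary finite changes. A convex function is twice differentiable almost everywhere, and at such points $\partial y/\partial x$ is symmetric and positive semidefinite. Thus $\partial n_\sigma/\partial\mu_\sigma$, the compressibility and the spin susceptibility $\partial(n_\up-n_\dwn)/\partial h$ are non-negative at any polarization. The symmetry of $P$ also gives $h(n_\up-n_\dwn)\ge0$. Equation (\ref{monotone}) remains valid across first-order transitions, where the chosen solution jumps between branches of equal pressure.

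We prove the theorems through a sequence of limits. We say that a convex function $P$ is \emph{attained} in a system of equations if, at every $x$, some solution has pressure $P(x)$ and satisfies Eq.~(\ref{main}). This property survives limits in the following sense. Let $P_j$ be attained, and suppose that at fixed $x$ every sequence of the corresponding solutions has a subsequence converging, together with its pressure and $y$, to a solution of limiting equations. Then $\limsup_jP_j$ is attained in the limiting equations. Indeed, one takes a subsequence realizing the upper limit at $x$ and passes to the limit in Eq.~(\ref{main}). Below, $c$ and $C$ denote positive constants.

\subsection{An auxiliary Hamiltonian}

Divide the balls $p\le\Lambda$ and $q\le2\Lambda$ into concentric shells of equal measure $1/V$, labelled by $p$ and $q$. Take $g$ and $W$ to be constant on shells, and average $\xi$, $s$ and $\Pi$ over shells. Equations (\ref{self}) and (\ref{bubble}) become
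\begin{equation}
\begin{split}
s_{p\sigma}(\tau)&=\frac1V\sum_{p',q}w_{pp'q}W_q(\tau)g_{p',-\sigma}(\beta-\tau),\\
\Pi_q(\tau)&=\frac1V\sum_{p,p'}w_{pp'q}\,g_{p\up}(\tau)g_{p'\dwn}(\tau),
\end{split}
\label{shell}
\end{equation}
where $w_{pp'q}=V^2\int_{\bm k\in p}\int_{\bm k'\in p'}{\bf 1}(\bm k+\bm k'\in q)$. We have $V^{-1}\sum_{p,p'}w_{pp'q}\le\rho$. Since $0\le g\le1$, it follows that $0\le\Pi_q\le\rho$.

To each $q$ we assign a finite-dimensional ``molecule'', with a Hamiltonian $H_q$ and an operator $b_q$. For Theorem 1 this is an oscillator truncated at $K$ quanta:
\begin{equation}
H_q=\Omega\,a^\dagger a,\qquad b_q=\lambda a,\qquad \Omega=\lambda^2/U.
\label{osc}
\end{equation}
Take $N$ copies of each fermion mode $\alpha=(p,\sigma)$ and $rN$ copies of each molecule. The integer $r$ equals 1 except in Sec.~\ref{secETMA}. Define
\begin{equation}
\begin{split}
H={}&\sum_{\alpha,i}\xi_\alpha c^\dagger_{\alpha i}c_{\alpha i}+\sum_{q,k}H_{qk}\\
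&+\frac{1}{N\sqrt{rV}}\sum_{pp'q,\,ijk}\sqrt{w_{pp'q}}\,
\bigl(J^{pp'q}_{ijk}\,b^\dagger_{qk}c_{p'\dwn j}c_{p\up i}+{\rm h.c.}\bigr).
\end{split}
\label{H}
\end{equation}
The $J$ are independent standard complex Gaussian variables. To measure the fermion spectra, we also add weakly coupled fermionic probes,
\begin{equation}
\sum_{\alpha,i}\sum_{l=0}^{M}\bigl[\,lT\,d^\dagger_{\alpha il}d_{\alpha il}
+(v_{\alpha l}\,c^\dagger_{\alpha i}d_{\alpha il}+{\rm h.c.})\bigr].
\end{equation}
Let $Z_N$ be ${\mathbb E}_J\Tr e^{-\beta H}$, divided by the partition function of the free probes. Averages $\langle\cdots\rangle$ are taken with the normalized weight ${\mathbb E}_J\Tr(e^{-\beta H}\cdots)$. Since $H$ is Hermitian and affine in $(x,v)$, the function
\begin{equation}
P_N(x,v)=\frac{T}{NV}\ln Z_N
\end{equation}
is convex.

\begin{proposition}
The function $P(x)=\limsup_NP_N(x,0)$ is attained in the system formed by Eqs.~(\ref{dyson}), (\ref{shell}) and
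\begin{equation}
\begin{split}
W_q(t)&=Z_q^{-1}\Tr\bigl[e^{-\beta H_q}\,\T\,b_q(t)b_q^\dagger(0)\,e^{{\cal A}_q}\bigr],\qquad
Z_q=\Tr\bigl[e^{-\beta H_q}\,\T e^{{\cal A}_q}\bigr],\\
{\cal A}_q&=\frac1r\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,b_q^\dagger(\tau)\Pi_q(\tau-\tau')b_q(\tau').
\end{split}
\label{imp}
\end{equation}
Here $\T$ denotes time ordering, and the pressure is Eq.~(\ref{pressure}) with $r\ln Z_q$ in place of $\ln Z_{\bm q}$. The functions $g_\alpha$ and $W_q$ have non-negative spectral weights.
\end{proposition}

The proof occupies the rest of this subsection and the next two. Call a system a \emph{neighbor} if it is obtained by deleting a bounded number of copies and multiplying the variance of $J$ by $1+O(1/N)$. The following estimates hold for the original system and its neighbors. They are uniform in $N$ and $M$ when $x$ and $\sum|v_{\alpha l}|$ are bounded.

(i) By H\"older's inequality for traces, a time-ordered average is bounded by the product of the norms of its operators.

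(ii) Time-ordered averages of $c$, $c^\dagger$, $b$ and $b^\dagger$ are uniformly Lipschitz in each time-ordering sector. A time derivative inserts a commutator with $H$, whose only dangerous part is a sum of $O(N^2)$ terms proportional to $J/N$. The identity ${\mathbb E}[JF]={\mathbb E}[\partial F/\partial J^*]$ replaces $J$ by the conjugate vertex, integrated over time. This supplies another factor $1/N$, and (i) applies.

(iii) Expand in the couplings $J$ attached to one copy, and average over them by Wick's theorem. By (i), the term with $k$ contractions is bounded by $C^k/k!$, relative to the partition function with that copy decoupled. The sum is at least 1 by Jensen's inequality. Deleting a copy therefore changes $\ln Z$ by $O(1)$. Gaussian integration by parts shows that the derivative of $\ln Z$ with respect to the logarithm of the variance is $O(N)$. Hence $\ln(Z_N/Z_{N-1})$ and $P_N$ are bounded, and every neighbor has pressure $P_N+O(1/N)$.

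\subsection{Factorization of correlations}

Fix $x$. The function $P^M(x,v)=\limsup_NP_N(x,v)$ is convex, so it is differentiable at some point $(x_M,v)$ with $|x_M-x|<1/M$ and $0<|v_{\alpha l}|<M^{-2}$. For such $v$ we have $|P^M(\cdot,v)-P|\le C/M$.

Take any sequence of $N$ along which $P_N(x_M,v)\to P^M(x_M,v)$. Every limit of gradients of $P_N$, evaluated at points tending to $(x_M,v)$, is a subgradient of $P^M$ there. These gradients therefore converge to $\nabla P^M(x_M,v)$. The same is true for the neighbors.

Let $O$ be the derivative of $H/N$ with respect to the real or imaginary part of $v_{\alpha l}$. Then $\|O\|\le1$, and $\langle O\rangle$ tends to a number $o$ fixed by $\nabla P^M$. Adding $zO$ to $H$ shifts that parameter by $z/N$. For real $z$, it thus multiplies $Z$ by a factor tending to $e^{-\beta zo}$. This factor is entire in $z$ and is bounded by $e^{\beta|z|}$ by (i). By Vitali's theorem its derivatives converge as well, and so, with $\delta O=O-o$,
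\begin{equation}
\langle\delta O(\beta/2)\,\delta O\rangle\le T\int_0^\beta d\tau\,\langle\delta O(\tau)\,\delta O\rangle\longrightarrow0.
\end{equation}
The inequality holds because the integrand is convex and symmetric about $\beta/2$.

Let $X$ be a product of operators of norm at most 1, whose times lie at least $\gamma\beta$ away from $\tau$ on the time circle, with $0<\gamma\le1/4$. Then
\begin{equation}
|\langle\T\,\delta O(\tau)X\rangle|\le2\,\langle\delta O(\beta/2)\,\delta O\rangle^{2\gamma}\longrightarrow0.
\label{conc}
\end{equation}
To see this, let $\varrho$ be the Gibbs matrix at fixed $J$. H\"older's inequality bounds the thermal average by the Schatten norm $\|\varrho^\gamma\delta O\varrho^\gamma\|_{1/(2\gamma)}$. By the three-lines theorem, this norm is at most $\|\delta O\|^{1-4\gamma}\|\varrho^{1/4}\delta O\varrho^{1/4}\|_2^{4\gamma}$. Averaging over $J$ with Jensen's inequality gives Eq.~(\ref{conc}).

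Now consider
\begin{equation}
F_k=\Bigl\langle\T\prod_{j=1}^k c_{\alpha_ji_j}(\tau_j)\,c^\dagger_{\alpha_ji_j}(\tau_j-t_j)\Bigr\rangle,\qquad0<t_j<\beta,
\end{equation}
for distinct copies, with times continued antiperiodically. The copies of each mode are exchangeable, so averaging over any $i_j$ changes $F_k$ by $O(1/N)$. By (ii) and a diagonal argument, we may assume that all $F_k$ converge uniformly, first as $N\to\infty$ and then as $M\to\infty$. Write $g_\alpha(t)$ for the limit of $F_1$ at either stage.

In a time-ordered average containing no other probe operator, the equation of motion of $d^\dagger$ gives exactly
\begin{equation}
d^\dagger_{\alpha il}(\tau)=\frac{v_{\alpha l}}{1+e^{l}}\int_0^\beta dt\,e^{lTt}\,c^\dagger_{\alpha i}(\tau-t).
\end{equation}
The operator $N^{-1}\sum_ic_{\alpha i}d^\dagger_{\alpha il}$ is a linear combination of two operators $O$. We apply Eq.~(\ref{conc}) to it and divide by $v_{\alpha l}\ne0$. In the limit $N\to\infty$, this yields
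\begin{equation}
\int_0^\beta dt_1\,e^{lTt_1}\bigl[F_k-g_{\alpha_1}(t_1)F_{k-1}\bigr]=0,\qquad l=0,\dots,M,
\end{equation}
where $F_{k-1}$ omits the first pair. Coincident times are included by continuity. Moreover, the moments $\int dt\,e^{lTt}g_\alpha(t)$ are determined by $\nabla P^M$ and $v$. Polynomials in $e^{Tt}$ are dense in $C[0,\beta]$, so the limit $M\to\infty$ gives
\begin{equation}
F_k=\prod_{j=1}^kg_{\alpha_j}(t_j).
\label{fact}
\end{equation}
Once the points $(x_M,v)$ and the subsequence of $M$ are fixed, $g$ is the same for all neighbors and for all the sequences of $N$ allowed above.

\subsection{Self-consistency and the pressure}

Consider an average containing finitely many distinct molecules, and expand in their couplings. Each contraction of $J$ with $J^*$ produces $b_q^\dagger(\tau)b_q(\tau')$, multiplied by
\begin{equation}
\frac1{rV}\sum_{p,p'}w_{pp'q}
\Bigl[\frac1N\sum_ic_{p\up i}(\tau)c^\dagger_{p\up i}(\tau')\Bigr]
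\Bigl[\frac1N\sum_jc_{p'\dwn j}(\tau)c^\dagger_{p'\dwn j}(\tau')\Bigr].
\end{equation}
These fermion operators are averaged in a neighbor. By Eq.~(\ref{fact}), each such factor becomes $\Pi_q(\tau-\tau')/r$. Estimate (iii) allows us to take the limit term by term. Thus the molecular correlations also factorize, and $W_q$ is given by Eq.~(\ref{imp}).

Next, expand in the couplings of a single fermion copy. Each contraction produces $c^\dagger(\tau)c(\tau')$, multiplied by an averaged molecular pair and an averaged pair of the opposite spin. By the factorization just obtained, this multiplier becomes $s_\alpha(\tau-\tau')$ of Eq.~(\ref{shell}). The probes drop out as $M\to\infty$. What remains is the series for a single level with hybridization $s_\alpha$. It gives Eq.~(\ref{dyson}) and the partition function (\ref{ZF}).

The gradient of $P_N$ with respect to $x$ converges to $y$, so $y$ is a subgradient of $P$. For the third component we use $W_q(\beta)=\lambda^2\langle a^\dagger a\rangle$ and $\partial\Omega/\partial a_s^{-1}=-\lambda^2m/4\pi$. At finite $N$, both $g$ and $W$ have the form $\int e^{-\omega\tau}dB(\omega)$ with $B\ge0$. This form is preserved by uniform limits, as is $g(0)+g(\beta)=1$.

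It remains to identify $P$. Put $I_N=(T/V)\ln(Z_N/Z_{N-1})$. To pass from $N$ to $N-1$, we first delete one copy of each fermion mode and $r$ copies of each molecule, one at a time. This gives the factors $Z_\alpha$ and $Z_q$. We then raise the logarithm of the variance by $2/N+O(N^{-2})$. By Gaussian integration by parts and factorization,
\begin{equation}
\frac1N\,\frac{\partial\ln Z}{\partial\ln({\rm variance})}\longrightarrow
\beta\sum_q\int_0^\beta d\tau\,W_q(\tau)\Pi_q(\beta-\tau).
\end{equation}
Hence $I_N$ tends to the pressure of the solution $g$.

Now $P_N$ is the running mean of the bounded numbers $I_N$. Fix $\epsilon>0$. If, for all large $N$, the condition $P_N>P^M-\epsilon$ forced $I_N\le P^M-\epsilon$, then $N(P_N-P^M+\epsilon)$ would be bounded above. If it forced $I_N\ge P^M+\epsilon$, then $P_N$ would eventually stay above $P^M-\epsilon/2$ and would have lower limit at least $P^M+\epsilon$. Both conclusions contradict the definition of $P^M$. There is therefore an allowed sequence with $\lim I_N\ge P^M$, and another with $\lim I_N\le P^M$. Both lead to the same $g$, whose pressure must then equal $P(x)$. This proves Proposition 1.

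\subsection{Recovery of the ladder}\label{secladder}

We take the molecules (\ref{osc}) with $r=1$, and first let $K\to\infty$. In the number basis, $Z_q$ is a sum over histories containing $k$ factors of $\Pi_q$. All weights are non-negative, $Z_q\ge1$, and $Z_q$ increases with $K$ and with $\Pi_q$. Without truncation the problem is Gaussian. If $u$ is the periodic kernel with $\hat u(\nu_n)=U/(1-i\nu_n/\Omega)$, then
\begin{equation}
\ln Z_q=-\ln(1-e^{-\beta\Omega})+\sum_{j\ge1}\frac{{\rm tr}\,(u\Pi_q)^j}{j},\qquad
\hat W_q=\frac{\hat u}{1-\hat u\hat\Pi_q}.
\label{gauss}
\end{equation}
The zero-frequency eigenvalue $\theta_q$ of $u\Pi_q$ is strictly the largest in modulus. Hence the series converges if and only if $\theta_q<1$. We must show that the limiting solution satisfies this condition.

Compare the weights at $(\Omega,\Pi_q)$ with those at $(\Omega/2,\kappa\Pi_q)$, where $\kappa=\min\{1,(4\beta\rho U)^{-1}\}$. By Eq.~(\ref{gauss}), the second partition function is bounded uniformly in $K$. Jensen's inequality then gives
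\begin{equation}
\tfrac12\beta\Omega\,\langle a^\dagger a\rangle_q\le C+\langle k\rangle_q\ln(1/\kappa).
\label{a1}
\end{equation}
On the other hand, Eq.~(\ref{shell}) implies
\begin{equation}
\sum_q\langle k\rangle_q=\beta\sum_q\int_0^\beta d\tau\,W_q(\tau)\Pi_q(\beta-\tau)
=-\sum_{p,n}\hat s_{p\up}(\omega_n)\hat g_{p\up}(\omega_n).
\end{equation}
The spectral representations give $|\hat g|\le1/|\omega_n|$ and $|\hat s|\le S/|\omega_n|$, where $S=s(0)+s(\beta)\le C(1+\sum_q\langle a^\dagger a\rangle_q)$. Equation (\ref{dyson}) also gives $|\hat s\hat g|\le2+|\xi|/\pi T$. Summing the smaller of these two bounds on $|\hat s\hat g|$, we obtain
\begin{equation}
\sum_q\langle k\rangle_q\le C\Bigl(1+\sum_q\langle a^\dagger a\rangle_q\Bigr)^{1/2}.
\label{a2}
\end{equation}

Equations (\ref{a1}) and (\ref{a2}) bound $\langle a^\dagger a\rangle_q$ and $\langle k\rangle_q$ uniformly in $K$. At least half of $Z_q$ comes from orders $k\le2\langle k\rangle_q$, so $Z_q$ is bounded too. The Dyson equation in imaginary time gives
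\begin{equation}
|\partial_\tau g_\alpha|\le|\xi_\alpha|+\int_0^\beta d\tau\,s_\alpha(\tau),
\label{lip}
\end{equation}
so $g$ and $\Pi$ converge uniformly along a subsequence. By Fatou's lemma the untruncated series is finite for the limiting $\Pi_q$, and therefore $\theta_q<1$. The series with $\Pi_q+\epsilon$ then converges for small $\epsilon$, and it dominates those at large $K$. Thus $Z_q$ and $W_q$ converge to Eq.~(\ref{gauss}).

We next derive bounds that are uniform in both $\lambda$ and $V$. The function $U\Pi_q$ lies between $0$ and $U\rho$, and its integral is below 1. For $\nu_n\ne0$ and any phase $\phi$, the set where $1-\cos(\nu_n\tau-\phi)<\epsilon$ has length $O(\beta\sqrt\epsilon)$. Choose $\epsilon\le1$ so that this set carries weight at most $1/4$. Then either $\theta_q\le1/2$ or $|U\hat\Pi_q(\nu_n)|\le1-\epsilon/4$. In both cases $|\hat u\hat\Pi_q|\le1-c$ for $\nu_n\ne0$. We separate the first two terms of the geometric series, and the zero mode of the remainder. Parseval's identity then gives
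\begin{equation}
W_q=u+u*\Pi_q*u+\Delta_q^2+R_q,\qquad
\Delta_q^2=\frac{TU\theta_q^2}{1-\theta_q},\qquad |R_q(\tau)|\le C.
\label{split}
\end{equation}
In particular, $\min_\tau W_q\ge\Delta_q^2-C$.

Self-consistency bounds the static part $\Delta_q^2$. Put
\begin{equation}
\eta_\alpha=\Im\hat g_\alpha(\pi T)=\int_0^\beta d\tau\,\sin(\pi T\tau)\,g_\alpha(\tau),\qquad
Y_q=\frac1V\sum_{p,p'}w_{pp'q}\,\eta_{p\up}\eta_{p'\dwn}.
\end{equation}
Equation (\ref{dyson}) implies $\eta_\alpha\Im\hat s_\alpha(\pi T)\le1$. Summing over the $\up$ modes and using Eq.~(\ref{shell}), we find $V^{-1}\sum_qY_q\min_\tau W_q\le\rho$. Since $0\le g\le1$, we have $\int d\tau\,g_\alpha\le C\eta_\alpha^{1/2}$, and H\"older's inequality gives $\theta_q\le CY_q^{1/4}$. Thus $Y_q\ge c$ whenever $\theta_q\ge1/2$, and consequently
\begin{equation}
\frac1V\sum_q\Delta_q^2\le C.
\label{static}
\end{equation}

Now let $\lambda\to\infty$ at fixed $V$. By Eq.~(\ref{static}), $\theta_q$ stays away from 1 and $\int d\tau\,s_\alpha$ stays bounded. Equation (\ref{lip}) again gives a uniformly convergent subsequence. In Eq.~(\ref{split}), $u\to U\delta(\tau-0^+)$ and $u*\Pi_q*u\to U^2\Pi_q$ boundedly on $(0,\beta]$, while $\Delta_q^2+R_q$ converges uniformly. The equations, $y$ and the pressure therefore converge. We obtain a convex function attained in Eqs.~(\ref{dyson}), (\ref{ladder}) and (\ref{shell}).

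\subsection{Continuous momenta}\label{seccont}

Finally, let $V\to\infty$. By Eqs.~(\ref{lip}) and (\ref{static}), the functions $g$ are uniformly Lipschitz in $\tau$. Along a subsequence they converge weakly in $p$ for every $\tau$, and $\Delta_q^2$ converges to a finite measure. For isotropic functions,
\begin{equation}
\Pi_{\bm q}=\frac{1}{4\pi^2q}\iint_{|k-k'|<q<k+k'}dk\,dk'\,kk'\,g_{k\up}g_{k'\dwn},
\end{equation}
and the angular average of $g_{\bm q-\bm p}$ is $(2pq)^{-1}\int_{|p-q|}^{p+q}dk\,k\,g_k$. Weak convergence of $g$ makes both expressions converge locally uniformly for $p,q>0$. Hence all contributions to $s$ converge, except possibly static weight accumulating at $\bm q=0$.

To treat that weight, fix $\omega_n>0$ and write Eq.~(\ref{dyson}) as
\begin{equation}
\hat g_\sigma={\cal F}(\hat g)_\sigma\equiv\frac{1}{f_\sigma+{\cal K}\hat g^{\,*}_{-\sigma}}.
\end{equation}
Here ${\cal K}$ is the positive kernel generated by $\Delta_q^2$ with $q<\delta$, and $f_\sigma$ contains everything else. Let $\delta\to0$ sufficiently slowly as $V\to\infty$. Then $f_\sigma$ is bounded and converges locally uniformly on $0<p<\Lambda$. Positivity of the spectral weights gives $\Im f_\sigma\le-\omega_n+O(\delta^3)\le-\omega_n/2$. The kernel ${\cal K}$ has bounded mass and vanishing range. On continuous functions, it tends to multiplication by the limiting weight at the origin.

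Consider functions with $\Im z>0$ and $|z|\le2/\omega_n$, and set
\begin{equation}
D(z,z')=\sup_{p,\sigma}\frac{|z-z'|}{(\Im z\,\Im z')^{1/2}}.
\end{equation}
The map ${\cal F}$ shrinks $D$ by a fixed factor, as is familiar for matrix Dyson equations \cite{HRS}. Indeed, a positive kernel does not increase $D$, by the Cauchy--Schwarz inequality. Adding $f_\sigma$ enlarges a bounded imaginary part by at least $\omega_n/2$ in modulus, and inversion preserves $D$. Also $\Im{\cal F}\ge c$. The iterates of ${\cal F}$, started from a constant, thus approach $\hat g$ geometrically and uniformly in $V$. Each iterate converges locally uniformly as $V\to\infty$, and so does $\hat g$.

It follows that $g$ converges in $L^2$, and that $\Pi_{\bm q}$ converges uniformly, including at $\bm q=0$. On the open set $\theta_{\bm q}<1$, the limit of $W$ obeys Eq.~(\ref{ladder}). The remaining static measure is supported on the set $\theta_{\bm q}=1$, which has measure zero by Eq.~(\ref{static}). The limit is therefore a physical solution. Equation (\ref{static}) also makes $\ln(1-\theta_q)$ uniformly integrable, so the pressure converges along with $y$.

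At $v=0$, the function $P_N$ is symmetric under $\mu_\up\leftrightarrow\mu_\dwn$, and every upper limit taken above preserves this symmetry. This completes the proof of Theorem 1.

\subsection{The extended $T$-matrix approximation}\label{secETMA}

Let $W^0$ be the ladder of free propagators at the given chemical potentials. The free bubble has the form $\hat\Pi(z)=\int d\pi(E)\,E/(E-z)$, with $z=i\nu_n$ and a positive measure $\pi$. Hence
\begin{equation}
\frac{U}{z\hat W^0(z)}=\frac{1-\theta_{\bm q}}{z}+U\int\frac{d\pi(E)}{z-E}.
\end{equation}
For $\theta_{\bm q}<1$, this shows that $z\hat W^0(z)$ maps the upper half-plane into itself. The spectral weight of $W^0$ therefore has the sign of $\omega$, that is,
\begin{equation}
W^0_{\bm q}(\tau)=U\delta(\tau-0^+)+\int e^{-\omega\tau}dB_{\bm q}(\omega),\qquad B_{\bm q}\ge0.
\end{equation}
The second term is bounded, by the decomposition (\ref{split}).

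We now freeze $W^0$ and vary $x=(\mu_\up,\mu_\dwn)$ only in Eq.~(\ref{dyson}). Average $W^0$ over shells, replace its instantaneous term by $u$, and approximate the result uniformly by a finite sum $\sum_jB_je^{-E_j\tau}$ with $B_j\ge0$. This sum is the free correlator of a molecule made of two-level systems:
\begin{equation}
H_q=\sum_jE_j\,\sigma_j^+\sigma_j^-,\qquad
b_q=\sum_j\bigl[B_j(1+e^{-\beta E_j})\bigr]^{1/2}\sigma_j^-.
\end{equation}
Apply Proposition 1, subtract the constant pressure of the free molecules, and let $r\to\infty$. Since ${\cal A}_q=O(1/r)$, the function $W_q$ tends to the free correlator. The subtracted term $r\ln Z_q$ tends to $\beta\int d\tau\,W_q(\tau)\Pi_q(\beta-\tau)$.

We then remove the finite-sum approximation, let $\lambda\to\infty$, and let $V\to\infty$. The compactness arguments of Secs.~\ref{secladder} and \ref{seccont} apply. No condensate can appear, because $W$ is prescribed and its regular part is bounded. The result is a convex, symmetric function $P(\mu_\up,\mu_\dwn)$, attained in Eqs.~(\ref{dyson}) and (\ref{self}) with $W=W^0$.

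At the chemical potentials used to build $W^0$, the attaining solution solves the ETMA. Taking $x'=(\mu_\dwn,\mu_\up)$ in Eq.~(\ref{main}) gives
\begin{equation}
0=P(x')-P(x)\ge-2h\,(n_\up-n_\dwn),
\end{equation}
which proves Theorem 2.

\section{Summary}

We have shown that the self-consistent $T$-matrix theory has a family of physical solutions with a convex pressure, for every coupling, nonzero temperature and population imbalance. On this family no eigenvalue of the susceptibility matrix is negative, and the contact does not decrease with $a_s^{-1}$. For the ETMA, the numerical zero-field finding of Ref.~\cite{KWO} is extended to a proven inequality between polarization and field throughout the normal phase. Wherever the physical solution is unique, these statements apply to that solution.

The results have the following limits. The inequalities are not strict. Where several solutions coexist, we have not shown that the chosen one has the highest pressure. For the ETMA we control the sign of the polarization, but not its derivative at finite field. Anomalous propagators are not included, so the usual superfluid-phase equations are not covered. Finally, the theorems hold for every cutoff and their inequalities pass to any limit $\Lambda\to\infty$, but we have not constructed that limit.

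\end{document}
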